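\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rank}{rank}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\Sph{\mathcal{S}}
\def\bD{\overline{\Delta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Boundaries of buildings and $K$-theory]{Combinatorial boundaries of buildings and the $K$-theory of boundary algebras}
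\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $\Gamma$ act on a locally finite building $\Delta$ of arbitrary type, preserving types and freely on chambers. We determine the $K$-theory of the crossed product $C(\partial\Delta)\rtimes_r\Gamma$ by the Caprace--L\'ecureux boundary in terms of an explicit type I algebra assembled from the spherical residues. For two-dimensional buildings this expresses both $K$-groups through integer matrices. For a Coxeter group acting on its own boundary, the $K$-groups are finite exactly when the Euler characteristic is non-zero. For irreducible non-affine Coxeter groups the crossed product is a Kirchberg algebra, which we identify in dimension two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Boundaries of trees and of affine buildings are a classical source of purely infinite $C^*$-algebras. Since these algebras are classified by $K$-theory, identifying them amounts to computing their $K$-groups. This was done for free uniform tree lattices by Robertson \cite{Rob}, for groups acting on $\widetilde A_2$ buildings by Robertson and Steger \cite{RS}, and for products of two trees by Kimberley and Robertson \cite{KR}. Each of these computations presents the crossed product as a Cuntz--Krieger algebra of rank one or two.

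Many buildings, including hyperbolic buildings and most of those attached to Kac--Moody groups, are not affine. Caprace and L\'ecureux \cite{CL} showed that every locally finite building $\Delta$ nevertheless has a totally disconnected compactification $\bD=\Delta\sqcup\partial\Delta$, and L\'ecureux \cite{Lec} proved that proper actions on $\Delta$ extend to amenable actions on $\bD$. When $\Delta$ is a Coxeter group $W$, the same space was found by Klisse \cite{Klisse}, who showed that $C(\overline W)\rtimes_r W$ is the algebra generated by all the Hecke $C^*$-algebras of $W$. Our problem is to compute the $K$-theory of $C(\partial\Delta)\rtimes_r\Gamma$ with no restriction on the type of $\Delta$. To our knowledge this was open even for a cocompact hyperbolic triangle group acting on its own combinatorial boundary.

We work with a type-preserving action which is free on chambers, and with the extension
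\[
0\to C_0(\Delta)\rtimes_r\Gamma\to C(\bD)\rtimes_r\Gamma\to C(\partial\Delta)\rtimes_r\Gamma\to0 .
\]
Brownlowe, Spielberg, Thomas and Wu \cite{BSTW} use the corresponding extension for multitrees. They treat its middle term by the method of Cuntz, Echterhoff and Li \cite{CEL}, which reduces to finite subgroups and needs an invariant independent family of compact open sets; Li and Miller \cite{LM} develop a general theory of resolutions by such families. We also reduce to finite subgroups. The natural compact open subsets of $\bD$ are the fibres of the projections onto spherical residues $R$. These are not independent, and their intersections are hard to describe. We show that their indicator functions still span $C(\bD,\Z)$, and that all relations and higher relations among them come from inclusions of residues:
\[
\operatorname*{hocolim}_{R}\,C(R,\Z)\simeq C(\bD,\Z).
\]
This resembles the resolutions of Schneider and Stuhler \cite{SS} and of Meyer and Solleveld \cite{MS} for affine buildings. Our proof uses only convexity in the Davis realisation, and so applies in every type.

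The result is that $C(\bD)\rtimes_r\Gamma$ has, up to a shift of degree, the $K$-theory of an explicit type I algebra. Its $K$-groups are the limit of a spectral sequence starting from the homology $H_*$ of a complex of free abelian groups, which is read off from the quotient of $\Delta$. They fit into an exact sequence
\begin{multline*}
0\to K_1(C(\bD)\rtimes_r\Gamma)\to K_1(C(\partial\Delta)\rtimes_r\Gamma)\to\Z[\Gamma\backslash\Delta]\\
\to K_0(C(\bD)\rtimes_r\Gamma)\to K_0(C(\partial\Delta)\rtimes_r\Gamma)\to0,
\end{multline*}
in which the map out of $\Z[\Gamma\backslash\Delta]$ factors through an explicit map $\theta$ to $H_0$. For every two-dimensional building we obtain
\[
K_0(C(\partial\Delta)\rtimes_r\Gamma)\cong\coker\theta\oplus H_2,\qquad
K_1(C(\partial\Delta)\rtimes_r\Gamma)\cong H_1\oplus\ker\theta .
\]
In higher dimensions the type I model remains exact, but we do not claim that the spectral sequence degenerates.

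For a Coxeter group $W$ of any dimension, we find that away from the torsion primes of $W$ the $K$-groups of $C(\partial W)\rtimes_rW$ are the cokernel and kernel of multiplication by the Euler characteristic. In dimension two we give them integrally. For example, the hyperbolic $(p,q,r)$ triangle group has
\[
K_0\cong\langle a,b,c\mid pa=qb=rc=a+b+c\rangle\qquad\text{and}\qquad K_1\cong\Z/2 .
\]
The Euler characteristic also governs the Gysin sequence of Emerson and Meyer \cite{EM}, which concerns the visual boundary. In general $\partial\Delta$ differs from the visual boundary. For an affine building of higher rank it is also larger than the space of chambers at infinity used in \cite{RS,KR}.

Section~\ref{sec:prelim} collects the facts we need about buildings and posets. In Section~\ref{sec:resolution} we resolve $C(\bD,\Z)$, and in Section~\ref{sec:ktheory} we prove the main theorem and work out the examples. Section~\ref{sec:dynamics} supplies the dynamical facts needed to turn the computation for Coxeter groups into a classification. We show there that $W\curvearrowright\partial W$ is a boundary action exactly when $W$ is irreducible and not affine. Klisse \cite{Klisse} treated systems which are right-angled or small at infinity; see also Ma and Wang \cite{MW} for the right-angled case.

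\section{Preliminaries on buildings and posets}\label{sec:prelim}

\subsection{Residues and projections}\label{subsec:residues}

Our references for buildings are \cite{AB,Davis}. Throughout, $(W,S)$ is a Coxeter system with $W$ infinite and $n:=|S|$ finite. A set $T\subseteq S$ is \emph{spherical} if $W_T:=\langle T\rangle$ is finite, and then $w_T$ denotes its longest element. We write $\Sph$ for the poset of spherical sets, including $\emptyset$.

We regard a building $\Delta$ of type $(W,S)$ as its set of chambers, with Weyl distance $\delta$. All buildings are \emph{locally finite}, meaning that their panels are finite; they need not be thick. The \emph{dimension} of $\Delta$ is $\max_{T\in\Sph}|T|$. We write $R_T(c)$ for the residue of type $T$ containing $c$, and $\PP$ for the poset of spherical residues under inclusion. These residues are finite sets, and the minimal ones are single chambers. A non-empty intersection of residues is a residue.

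Each residue $R$ has a nearest-point projection $\pr_R\colon\Delta\to R$, and $\pr_R=\pr_R\circ\pr_{R'}$ whenever $R\subseteq R'$. We have $\pr_{R_T(c)}(x)=c$ if and only if $\delta(c,x)$ has no left descent in $T$. For any residues $R$ and $\sigma$, the set $R_1:=\pr_R(\sigma)$ is a residue, and
\begin{equation}\label{eq:gate}
\pr_\sigma\text{ is injective on }R_1,\qquad \pr_\sigma\circ\pr_R=\pr_\sigma\circ\pr_{R_1};
\end{equation}
see \cite{DS} and \cite[Section~5.3]{AB}.

\subsection{The Davis realisation}

Let $X$ be the geometric realisation of $\PP$ with the Davis--Moussong metric. It is a proper CAT(0) space. Each apartment is a convex subspace isometric to the Davis complex of $W$, and in the Davis complex the closed half-spaces bounded by walls are convex \cite[Chapters~12 and~18]{Davis}.

If $p$ is interior to the simplex $\sigma_0\subset\dots\subset\sigma_i$, we put $R(p):=\sigma_0$. For $R\in\PP$ we put $X_R:=\{p:R(p)\supseteq R\}$. The closed chambers $X_c$ are compact and convex, and a bounded set meets only finitely many of them. Hence $X_R=\bigcap_{c\in R}X_c$ is closed and convex, and $\{p:R(p)\subseteq R\}$ is open.

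\subsection{The combinatorial boundary}\label{subsec:boundary}

The map $x\mapsto(\pr_R(x))_R$ embeds $\Delta$ in the compact space $\prod_{R\in\PP}R$. We write $\bD$ for the closure of its image and put $\partial\Delta:=\bD\setminus\Delta$. Thus $\bD$ is the closure of the set of chambers in the combinatorial compactification of \cite{CL}. We identify continuous functions on $\bD$ with their restrictions to $\Delta$.

For $T\in\Sph$ and $c\in\Delta$, let $Z_T(c):=\{x\in\bD:\pr_{R_T(c)}(x)=c\}$. On $\Delta$ we have
\begin{equation}\label{eq:point}
1_{\{c\}}=\prod_{s\in S}1_{Z_{\{s\}}(c)}=\sum_{T\in\Sph}(-1)^{|T|}\sum_{\delta(c,d)=w_T}1_{Z_T(d)} .
\end{equation}
The second equality is inclusion--exclusion. Indeed, every element of $T$ is a left descent of $\delta(c,x)$ if and only if $T$ is spherical and $\delta(c,\pr_{R_T(c)}(x))=w_T$. It follows from \eqref{eq:point} that chambers are isolated in $\bD$, so $\partial\Delta$ is compact.

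\subsection{Homology of posets}\label{subsec:posets}

For a covariant functor $F$ from a poset $\QQ$ to abelian groups, the complex $C_i(\QQ;F):=\bigoplus_{\sigma_0<\dots<\sigma_i}F(\sigma_0)$ computes the derived functors $H_i(\QQ;F)$ of the colimit. Let $\Z_{\geq\sigma}$ be the functor which is $\Z$ on $\QQ_{\geq\sigma}$ and zero elsewhere. These functors are projective, and every $F$ has a resolution by direct sums of them. For finite $\QQ$ and contravariant $F$ we use the cochain complex $C^j(\QQ;F):=\bigoplus_{\tau_0<\dots<\tau_j}F(\tau_0)$.

On $\Sph$ there is a smaller complex. Order $S$, and put
\[
Q_p(F):=\bigoplus_{\substack{T\subseteq U\in\Sph\\|U\setminus T|=p}}F(T).
\]
We write $a[T,U]$ for $a\in F(T)$ in the summand indexed by $T\subseteq U$. If $U\setminus T=\{s_1<\dots<s_p\}$ and $a_i$ is the image of $a$ in $F(T\cup\{s_i\})$, then
\[
\partial(a[T,U]):=\sum_{i=1}^p(-1)^{i-1}\big(a_i[T\cup\{s_i\},U]-a[T,U\setminus\{s_i\}]\big).
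\]
The complex $Q_*(F)$ is an exact functor of $F$, and its zeroth homology is the colimit. For $F=\Z_{\geq T}$ it is the cellular chain complex of a union of faces of $[0,1]^S$ with a common vertex, which is contractible. Therefore $H_p(Q_*(F))\cong H_p(\Sph;F)$ naturally in $F$.

\section{Locally constant functions on the compactification}\label{sec:resolution}

This section contains the geometric part of the argument, and no group is involved.

\begin{notation}\label{not:F}
For $R\in\PP$, let $A_R\subseteq C(\bD,\Z)$ be the group of functions which factor through $\pr_R$. Then $A_R\subseteq A_{R'}$ whenever $R\subseteq R'$, so $A$ is a functor on $\PP$. It induces a functor $F$ on $\Sph$ with
\[
F(T):=\bigoplus_{R\text{ of type }T}A_R .
\]
The functions $1_{Z_T(c)}\in A_{R_T(c)}$, for $c\in\Delta$, form a basis of $F(T)$.
\end{notation}

\begin{thm}\label{thm:resolution}
Summation of functions gives an exact sequence
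\[
\cdots\to Q_2(F)\to Q_1(F)\to Q_0(F)\to C(\bD,\Z)\to0 .
\]
\end{thm}

In Section~\ref{subsec:convex} we prove a version of this for bounded convex subsets of $X$. In Section~\ref{subsec:span} we deduce that the groups $A_R$ span $C(\bD,\Z)$.

\subsection{Bounded convex sets}\label{subsec:convex}

For a non-empty bounded convex set $Y\subseteq X$, put
\[
\PP_Y:=\{R\in\PP:X_R\cap Y\neq\emptyset\},\qquad M_Y:=\sum_{R\in\PP_Y}A_R,
\]
and let $\Delta_Y$ be the set of chambers in $\PP_Y$. The poset $\PP_Y$ is finite and closed under passing to subresidues.

\begin{prop}\label{prop:convex}
We have $H_i(\PP_Y;A)=0$ for $i>0$. The summation map $H_0(\PP_Y;A)\to M_Y$ and the restriction map $M_Y\to\Z^{\Delta_Y}$ are isomorphisms.
\end{prop}

The proof rests on two lemmas.

\begin{lemma}\label{lem:geodesic}
Let $\tau\in\PP$, $q\in X_\tau$ and $p\in X$. For every point $p'$ on the geodesic $[q,p]$ we have $\pr_\tau(R(p))\subseteq\pr_\tau(R(p'))$.
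\end{lemma}

\begin{proof}
Let $x\in R(p)$ and $a=\pr_\tau(x)$. An apartment containing $a$ and $x$ contains $[q,p]$. Identify it with $W$ so that $a=1$, and let $T$ be the type of $\tau$. For $s\in T$, both $1$ and $x$ lie in the half-space $h_s:=\{w:\ell(sw)>\ell(w)\}$. By convexity of its realisation, the residue $R(p')\cap W$ meets $h_s$.

Let $v$ be the shortest element of $R(p')\cap W$. A left descent of $v$ is a left descent of every element of this residue, so $v$ has no left descent in $T$. Thus $a=\pr_\tau(v)\in\pr_\tau(R(p'))$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $\tau\in\PP_Y$ and let $R\subseteq\tau$ be a residue. The poset
\[
\QQ(\tau,R):=\{\sigma\in\PP_Y:\pr_\tau(\sigma)\supseteq R\}
\]
has the integral homology and cohomology of a point.
\end{lemma}

\begin{proof}
The poset $\QQ:=\QQ(\tau,R)$ is upward closed in $\PP_Y$, so
\[
Y_\QQ:=\{p\in Y:R(p)\in\QQ\}=\bigcup_{\sigma\in\QQ}(X_\sigma\cap Y).
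\]
Any $q\in X_\tau\cap Y$ lies in $Y_\QQ$, and Lemma~\ref{lem:geodesic} shows that $Y_\QQ$ is star-shaped about $q$. Hence $Y_\QQ$ is contractible. The sets $X_\sigma\cap Y$ form a finite closed cover of $Y_\QQ$ whose intersections are convex. By Leray's theorem for closed covers \cite[II.5.2]{God}, the nerve of this cover has the cohomology of a point.

Elements $\sigma_1,\dots,\sigma_k$ of $\QQ$ span a simplex of this nerve if and only if they have an upper bound in $\QQ$. In that case they have a least upper bound, namely the intersection of all their upper bounds. So the subposets $\QQ_{\geq\sigma}$ cover $\QQ$ with the same nerve, and their non-empty intersections are cones. Thus $\QQ$ has the cohomology of a point. It is finite, so the same holds for homology.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
For $\sigma,\tau\in\PP_Y$, put $G(\sigma,\tau):=\{f|_\tau:f\in A_\sigma\}\subseteq\Z^\tau$. This is covariant in $\sigma$ by inclusion and contravariant in $\tau$ by restriction. Let $E$ be the total complex of the finite double complex
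\[
\bigoplus_{\sigma_0<\dots<\sigma_i}\ \bigoplus_{\tau_0<\dots<\tau_j}G(\sigma_0,\tau_0),
\]
graded by $i-j$. Restriction and summation give chain maps
\begin{equation}\label{eq:twomaps}
C_*(\PP_Y;A)\longrightarrow E\longrightarrow C^{-*}(\PP_Y;\tau\mapsto\Z^\tau).
\end{equation}
We claim that both are quasi-isomorphisms.

First fix $\sigma$. The group $G(\sigma,\tau)$ is naturally the group of functions on $\pr_\sigma(\tau)\subseteq\sigma$. Hence $C^*(\PP_Y;G(\sigma,\cdot))$ is the direct sum, over $a\in\sigma$, of the integral cochain complexes of $\QQ(\sigma,\{a\})$. By Lemma~\ref{lem:acyclic} its cohomology is $A_\sigma$, in degree zero. So the first map in \eqref{eq:twomaps} is a quasi-isomorphism.

Now fix $\tau$. For a functor $N$ on the poset of subresidues of $\tau$, consider the augmented complex
\[
C_*(\PP_Y;N\circ\pr_\tau)\to N(\tau)\to0 .
\]
For $N=\Z_{\geq R}$ this is the augmented chain complex of $\QQ(\tau,R)$, which is exact by Lemma~\ref{lem:acyclic}. The construction is exact in $N$, so resolving $N$ shows that the complex is exact for every $N$. Take $N(R):=\{f|_\tau:f\in A_R\}$. Then $N(\tau)=\Z^\tau$, and $N(\pr_\tau(\sigma))=G(\sigma,\tau)$ by \eqref{eq:gate}. So the second map in \eqref{eq:twomaps} is a quasi-isomorphism.

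The last complex in \eqref{eq:twomaps} is the direct sum, over $c\in\Delta_Y$, of the cochain complexes of the cones $\{\tau\in\PP_Y:c\in\tau\}$. Its cohomology is therefore $\Z^{\Delta_Y}$, in degree zero. The resulting isomorphism $H_0(\PP_Y;A)\to\Z^{\Delta_Y}$ is summation followed by restriction. Since summation maps onto $M_Y$, both maps are isomorphisms.
\end{proof}

\subsection{Spanning}\label{subsec:span}

The groups $A_R$ generate $C(\bD,\Z)$ as a ring by the definition of $\bD$. We show that products are not needed.

\begin{prop}\label{prop:span}
We have $C(\bD,\Z)=\sum_{R\in\PP}A_R$.
\end{prop}

We first record a uniformity property of $X$. All balls below are open.

\begin{lemma}\label{lem:lebesgue}
There is $\eta>0$ such that for every $y\in X$ there is $z\in B(y,1)$ with $R(p)\subseteq R(z)$ for all $p\in B(y,\eta)$.
\end{lemma}

\begin{proof}
In the Davis complex of $W$, the sets $\{p\in B(z,1):R(p)\subseteq R(z)\}$ form an invariant open cover. By cocompactness there is $\eta>0$ such that every $\eta$-ball lies in one of them.

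Given $y\in X$, choose $c\in R(y)$ and identify $X_c$ with the identity chamber of the Davis complex. The point $z$ supplied there for $y$ lies in this chamber, so we may regard it as a point of $X_c$. Let $p\in B(y,\eta)$ and $x\in R(p)$. Working in an apartment containing $c$ and $x$, we see that $x\in R(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
A function $f\in C(\bD,\Z)$ depends only on the projections to finitely many residues $\sigma_1,\dots,\sigma_m\in\PP$. Choose $o\in X$, points $p_i\in X_{\sigma_i}$, and $r>1$ with $d(o,p_i)<r\eta$ for all $i$. Put $Y:=B(o,r)$. By Proposition~\ref{prop:convex} there is $f'\in M_Y$ which agrees with $f$ on $\Delta_Y$. We claim that $f=f'$.

Suppose not. Among the chambers $c$ with $f(c)\neq f'(c)$, choose one for which $t:=d(o,X_c)$ is least. Then $t\geq r$. Let $q\in X_c$ satisfy $d(o,q)=t$, and put $R:=R(q)$, so that $c\in R$. Choose $\varepsilon>0$ with $R(p)\subseteq R$ for all $p\in B(q,\varepsilon)$, and put $Y':=B(o,t)\cap B(q,\varepsilon)$. We will show that $f\circ\pr_R$ and $f'\circ\pr_R$ both lie in $M_{Y'}$.

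We make two observations. The first is that
\begin{equation}\label{eq:lower}
\pr_R(R(p))\in\PP_{Y'}\qquad\text{for all }p\in B(o,t).
\end{equation}
Indeed, a point $p'\neq q$ of $[q,p]$ close to $q$ lies in $Y'$, and Lemma~\ref{lem:geodesic} gives $\pr_R(R(p))\subseteq\pr_R(R(p'))=R(p')$. The second follows from \eqref{eq:gate}. If a function $h$ depends only on the projections to certain residues $\sigma$, and a residue $R'\subseteq R$ contains all the sets $\pr_R(\sigma)$, then $h\circ\pr_R\in A_{R'}$.

Each $\sigma\in\PP_Y$ lies in $R(p)$ for some $p\in Y\subseteq B(o,t)$. Applying the two observations to each summand of $f'$ gives $f'\circ\pr_R\in M_{Y'}$.

For $f$, let $y\in[q,o]$ and $y_i\in[q,p_i]$ be the points a fraction $1/t$ of the way from $q$. The CAT(0) inequality gives $d(y,y_i)\leq d(o,p_i)/t<\eta$. By Lemma~\ref{lem:lebesgue} there is $z\in B(y,1)\subseteq B(o,t)$ with $R(y_i)\subseteq R(z)$ for all $i$. Lemma~\ref{lem:geodesic} now gives
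\[
\pr_R(\sigma_i)\subseteq\pr_R(R(p_i))\subseteq\pr_R(R(y_i))\subseteq\pr_R(R(z))
\]
for all $i$. The last residue lies in $\PP_{Y'}$ by \eqref{eq:lower}, so $f\circ\pr_R\in M_{Y'}$.

Every chamber of $\Delta_{Y'}$ lies in $R$ and has distance less than $t$ from $o$. So $(f-f')\circ\pr_R$ vanishes on $\Delta_{Y'}$, and it is therefore zero by Proposition~\ref{prop:convex}. Evaluating at $c$ gives $f(c)=f'(c)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
The poset $\PP$ is the increasing union of the posets $\PP_Y$ for $Y=B(o,r)$. Propositions~\ref{prop:convex} and~\ref{prop:span} therefore show that $H_*(\PP;A)$ is $C(\bD,\Z)$, in degree zero. A chain of residues is determined by its smallest term and its chain of types, so $C_*(\PP;A)=C_*(\Sph;F)$. The theorem follows from Section~\ref{subsec:posets}.
\end{proof}

\section{Group actions on buildings}\label{sec:ktheory}

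In this section $\Gamma$ is a group of type-preserving automorphisms of $\Delta$ which acts freely on chambers. Then $\Gamma$ is countable and acts properly on $X$. We construct the type I model in Section~\ref{subsec:model}, prove the main theorem in Section~\ref{subsec:main}, and then turn to examples.

\subsection{Algebras assembled over the spherical sets}\label{subsec:model}

Consider the open sets
\[
O:=\{t\in\R^S:\{s:t_s\geq0\}\in\Sph\},\qquad O_T:=\{t\in O:t_s>0\text{ for all }s\in T\}.
\]

\begin{defin}
For an increasing family $(B_T)_{T\in\Sph}$ of $C^*$-subalgebras of a $C^*$-algebra $B$, put
\[
D(B_\bullet):=\{f\in C_0(O,B):f(t)\in B_{\{s:\,t_s>0\}}\text{ for all }t\in O\}.
\]
\end{defin}

By a partition of unity, $D(B_\bullet)$ is the closed span of the algebras $C_0(O_T)\otimes B_T$. So if a discrete group $H$ acts on $B$ and preserves each $B_T$, then
\begin{equation}\label{eq:Dcrossed}
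D(B_\bullet)\rtimes_rH=D(B_\bullet\rtimes_rH).
\end{equation}

\begin{lemma}\label{lem:ss}
There is a natural spectral sequence, with finitely many non-zero columns, whose first page consists of the complexes $E^1_{*,q}=Q_*(K_q(B_\bullet))$ and which converges to $K_{p+q+n}(D(B_\bullet))$. For the constant family, its edge map is an isomorphism $K_*(B)\cong K_{*+n}(C_0(O,B))$.
\end{lemma}

\begin{proof}
Partition $O$ according to the signs of the coordinates. The pieces are open cells indexed by pairs $T\subseteq U$ in $\Sph$, where $T=\{s:t_s>0\}$ and $U=\{s:t_s\geq0\}$. Let $I_p$ be the ideal of functions which vanish on all cells of codimension greater than $p$. The cell indexed by $T\subseteq U$ lies in $O_T$, so restriction gives
\[
I_p/I_{p-1}\cong\bigoplus_{|U\setminus T|=p}C_0(\R^{n-p})\otimes B_T .
\]
The spectral sequence of this filtration thus has the stated terms.

By naturality, to compute $d^1$ on a summand $K_q(B_T)$ we may use the subfamily which is $B_T$ on sets containing $T$ and zero elsewhere. Its algebra is $C_0(O_T)\otimes B_T$, and $d^1$ is the cellular coboundary. With the cells suitably oriented this is $\partial$. For the constant family, the second page is concentrated in the column $p=0$, since $\Sph$ has a least element.
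\end{proof}

\subsection{The main theorem}\label{subsec:main}

We now choose the family to which Lemma~\ref{lem:ss} will be applied.

\begin{notation}
Let $B:=C(\bD)\otimes\KK(\ell^2\Delta)$, with the diagonal action of $\Gamma$. Regard $C(R)$ as a subalgebra of $C(\bD)$ through $\pr_R$, and put
\[
B_T:=\bigoplus_{R\text{ of type }T}C(R)\otimes\KK(\ell^2R)\subseteq B .
\]
This is an increasing family of invariant subalgebras, and $K_0(B_\bullet)$ is the functor $F$ of Notation~\ref{not:F}.

Let $F_\Gamma$ be the functor of coinvariants. Explicitly, $F_\Gamma(T)=\Z[\Gamma\backslash\Delta]$ for every $T$, and the map $F_\Gamma(T)\to F_\Gamma(U)$ sends $[c]$ to the sum of the classes $[d]$ over all $d\in R_U(c)$ with $\pr_{R_T(c)}(d)=c$. Put $H_p:=H_p(Q_*(F_\Gamma))$, and write $e_T(c)\in H_0$ for the class of $[c]\in F_\Gamma(T)$. Finally, define
\[
\theta\colon\Z[\Gamma\backslash\Delta]\to H_0,\qquad
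\theta([c]):=\sum_{T\in\Sph}(-1)^{|T|}\sum_{\delta(c,d)=w_T}e_T(d).
\]
\end{notation}

\begin{thm}\label{thm:main}
Let $\Gamma$ act on a locally finite building $\Delta$, preserving types and freely on chambers.
\begin{enumerate}[(1)]
\item Each $B_T\rtimes_r\Gamma$ is a direct sum of elementary $C^*$-algebras indexed by $\Gamma\backslash\Delta$, and
\[
K_*(C(\bD)\rtimes_r\Gamma)\cong K_{*+n}\big(D(B_\bullet\rtimes_r\Gamma)\big).
\]
\item There is a spectral sequence converging to $K_{p+q}(C(\bD)\rtimes_r\Gamma)$, with $E^2_{p,q}=H_p$ for $q$ even and $E^2_{p,q}=0$ for $q$ odd. Its edge map $j\colon H_0\to K_0(C(\bD)\rtimes_r\Gamma)$ sends $e_T(c)$ to $[1_{Z_T(c)}]$.
\item There is an exact sequence
\begin{multline*}
0\to K_1(C(\bD)\rtimes_r\Gamma)\to K_1(C(\partial\Delta)\rtimes_r\Gamma)\to\Z[\Gamma\backslash\Delta]\\
\xrightarrow{\ j\circ\theta\ }K_0(C(\bD)\rtimes_r\Gamma)\to K_0(C(\partial\Delta)\rtimes_r\Gamma)\to0 .
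\end{multline*}
\end{enumerate}
In particular, all these $K$-groups are finitely generated if $\Gamma\backslash\Delta$ is finite.
\end{thm}

We use the going-down principle of \cite{CEO2}, as in \cite{CEL}, in the following form. Suppose that an equivariant homomorphism $D\to D'$ of separable $\Gamma$-algebras induces isomorphisms $K_*(D\rtimes H)\cong K_*(D'\rtimes H)$ for all finite subgroups $H$. If $\Gamma$ satisfies the Baum--Connes conjecture with coefficients in $D$ and in $D'$, then the homomorphism induces an isomorphism $K_*(D\rtimes_r\Gamma)\cong K_*(D'\rtimes_r\Gamma)$. The next two lemmas verify these hypotheses for the inclusion $D(B_\bullet)\subseteq C_0(O,B)$.

\begin{lemma}\label{lem:finite}
Every finite subgroup $H\leq\Gamma$ acts freely on $\bD$, and the inclusion induces an isomorphism $K_*(D(B_\bullet)\rtimes H)\cong K_*(C_0(O,B)\rtimes H)$.
\end{lemma}

\begin{proof}
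The group $H$ fixes a point $p$ of the CAT(0) space $X$. It acts freely on $R(p)$, and $\pr_{R(p)}$ is equivariant. So $H$ acts freely on $\bD$ with a clopen fundamental domain. Hence $C(\bD,\Z)$ is a free $\Z H$-module, $K_0(B\rtimes H)=C(\bD,\Z)_H$, and $K_1(B\rtimes H)=0$.

The algebra $B_T$ is a direct sum of matrix algebras indexed by $\Delta$, which $H$ permutes freely. So $F(T)$ is a free $\Z H$-module, $K_0(B_T\rtimes H)=F(T)_H$, and $K_1(B_T\rtimes H)=0$. All these identifications are induced by the inclusions of the algebras in their crossed products, so they are natural.

By Theorem~\ref{thm:resolution}, the map from $Q_*(F)$ to the complex of the constant functor $C(\bD,\Z)$ is a quasi-isomorphism. Both are bounded complexes of free $\Z H$-modules, so it remains one after taking coinvariants. By \eqref{eq:Dcrossed}, the inclusion therefore induces an isomorphism between the second pages of the spectral sequences of Lemma~\ref{lem:ss}, and hence between their limits.
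\end{proof}

\begin{lemma}\label{lem:BC}
The group $\Gamma$ is exact and satisfies the Baum--Connes conjecture with coefficients in $C_0(O,B)$ and in $D(B_\bullet)$.
\end{lemma}

\begin{proof}
A group acting properly on a locally finite building acts amenably on its combinatorial compactification \cite{Lec}. So $\Gamma$ acts amenably on the compact space $\bD$, and in particular it is exact. By \cite{Tu} and \cite{CEO1}, the conjecture then holds with coefficients in every $\Gamma$-$C(\bD)$-algebra, and $C_0(O,B)$ is one.

Each $B_T$ is a direct sum of algebras induced from the stabilisers of spherical residues, which are finite. The conjecture holds for such coefficients, and for exact groups it passes to extensions of coefficient algebras \cite{CE}. The filtration in the proof of Lemma~\ref{lem:ss} now gives the claim for $D(B_\bullet)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
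The group $\Gamma$ freely permutes the simple summands of $B_T$. This gives the description of $B_T\rtimes_r\Gamma$, and shows that $K_0(B_\bullet\rtimes_r\Gamma)=F_\Gamma$ and $K_1(B_\bullet\rtimes_r\Gamma)=0$. By Lemmas~\ref{lem:finite} and~\ref{lem:BC}, the going-down principle and \eqref{eq:Dcrossed}, the inclusion
\[
D(B_\bullet\rtimes_r\Gamma)\subseteq C_0(O,B\rtimes_r\Gamma)
\]
is an isomorphism on $K$-theory. The action on $\KK(\ell^2\Delta)$ is implemented by a unitary representation, so $B\rtimes_r\Gamma\cong(C(\bD)\rtimes_r\Gamma)\otimes\KK(\ell^2\Delta)$ by an isomorphism which is the identity on $B$. Statements (1) and (2) now follow from Lemma~\ref{lem:ss}, where the formula for $j$ comes from comparison with the constant family.

For (3), exactness of $\Gamma$ gives a six-term sequence for the ideal $C_0(\Delta)\rtimes_r\Gamma$. This ideal has $K_0=\Z[\Gamma\backslash\Delta]$ and $K_1=0$. By \eqref{eq:point}, its inclusion induces $j\circ\theta$ on $K_0$.
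\end{proof}

\begin{coro}
If $\Gamma$ is torsion-free and $\Gamma\backslash\Delta$ is finite, then $\chi(\Gamma)[1]=0$ in $K_0(C(\partial\Delta)\rtimes_r\Gamma)$.
\end{coro}

\begin{proof}
By the Solomon--Tits theorem, the poset of proper subresidues of $R\in\PP$ is a wedge of $\st(R)$ spheres of dimension $\rank R-1$, where $\st(R)$ is the number of chambers of $R$ opposite any given one. The group $\Gamma$ acts freely on $\PP$. Counting the simplices of $\Gamma\backslash X$ by their largest vertex gives $\chi(\Gamma)=\sum_{[R]\in\Gamma\backslash\PP}(-1)^{\rank R}\st(R)$. For $R$ of type $T$ we have $\sum_{d\in R}1_{Z_T(d)}=1$. So $j\circ\theta$ sends $\sum_{[c]}[c]$ to $\chi(\Gamma)[1]$.
\end{proof}

\subsection{Example: two-dimensional buildings}

This class includes all Fuchsian buildings.

\begin{coro}\label{cor:dim2}
If $\Delta$ has dimension at most two, then
\[
K_0(C(\partial\Delta)\rtimes_r\Gamma)\cong\coker\theta\oplus H_2,\qquad
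K_1(C(\partial\Delta)\rtimes_r\Gamma)\cong H_1\oplus\ker\theta,
\]
and $[1]$ corresponds to the class of $e_\emptyset(c)$ in $\coker\theta$, for any chamber $c$.
\end{coro}

\begin{proof}
The spectral sequence has three columns and its odd rows vanish, so it degenerates at the second page. Thus $K_1(C(\bD)\rtimes_r\Gamma)\cong H_1$, and $j$ is injective with cokernel $H_2$. The groups $H_2$ and $\ker\theta$ are subgroups of free abelian groups, so they are free. Now apply Theorem~\ref{thm:main}(3).
\end{proof}

\subsection{Example: Coxeter groups}

Take $\Delta=W$, with $\Gamma=W$ acting by left multiplication. The Euler characteristic of $W$ is $\chi(W)=\sum_{T\in\Sph}(-1)^{|T|}/|W_T|$. Let $N$ be the least common multiple of the numbers $|W_T|$ for $T\in\Sph$. Let $L$ be the graph with vertex set $S$ and an edge $\{s,t\}$ whenever $s\neq t$ and $m_{st}<\infty$.

\begin{thm}\label{thm:coxeter}
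Write $K_i:=K_i(C(\partial W)\rtimes_rW)$.
\begin{enumerate}[(1)]
\item The groups $K_0\otimes\Z[1/N]$ and $K_1\otimes\Z[1/N]$ are the cokernel and kernel of multiplication by $\chi(W)$ on $\Z[1/N]$, and $[1]$ corresponds to $1$. In particular, $K_0$ and $K_1$ are finite if $\chi(W)\neq0$, and have rank one otherwise.
\item Suppose that $|T|\leq2$ for all $T\in\Sph$. Then $K_0$ is the abelian group with generators $e_T$, for $T\in\Sph$, and relations
\[
e_T=[W_U:W_T]\,e_U\quad(T\subseteq U),\qquad\sum_{T\in\Sph}(-1)^{|T|}e_T=0,
\]
and $[1]=e_\emptyset$. The group $K_1$ is $H_1(L;\Z/2)$ if $\chi(W)\neq0$, and $H_1(L;\Z/2)\oplus\Z$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Here $F_W(T)=\Z$, and $F_W(T)\to F_W(U)$ is multiplication by $[W_U:W_T]$. So we may identify $F_W$ with the subfunctor $T\mapsto|W_T|^{-1}\Z$ of the constant functor $\Q$. After inverting $N$ it becomes constant. Its homology is then $\Z[1/N]$ in degree zero, and $\theta$ becomes multiplication by $\chi(W)$. So (1) follows from Theorem~\ref{thm:main}.

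For (2) we apply Corollary~\ref{cor:dim2}. The group $H_2$ is free of rank zero, and $\coker\theta$ has the stated presentation. The group $\ker\theta$ is zero if $\chi(W)\neq0$ and infinite cyclic otherwise. It remains to find $H_1$. Since $Q_*(\Q)$ is exact in positive degrees,
\[
H_1\cong\{x\in Q_2(\Q):\partial x\in Q_1(F_W)\}/Q_2(F_W).
\]
An element $x=\sum x_{st}[\emptyset,\{s,t\}]$ is a rational $1$-chain on $L$, and it lies in $Q_2(F_W)$ when its coefficients are integers. For $s<t$ we have
\[
\partial[\emptyset,\{s,t\}]=[\{s\},\{s,t\}]-[\{t\},\{s,t\}]+[\emptyset,\{s\}]-[\emptyset,\{t\}].
\]
So $\partial x\in Q_1(F_W)$ exactly when every $x_{st}$ lies in $\frac12\Z$ and the boundary of $x$ in $L$ is integral. Hence $H_1\cong H_1(L;\frac12\Z/\Z)$.
\end{proof}

\begin{eg}\label{eg:connected}
In the situation of Theorem~\ref{thm:coxeter}(2), suppose that $L$ is connected, with edge labels $m_1,\dots,m_k$. Then the generators $e_{\{s\}}$ are all equal to one element $y$, and
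\[
K_0\cong\langle y,a_1,\dots,a_k\mid m_ia_i=y,\ a_1+\dots+a_k=(n-2)y\rangle,\qquad[1]=2y .
\]
The torsion subgroup of $K_1$ is $(\Z/2)^{k-n+1}$. For the hyperbolic $(p,q,r)$ triangle group, $K_0$ has order $pqr-pq-qr-rp$ and $K_1\cong\Z/2$.
\end{eg}

\section{Dynamics of the action $W\curvearrowright\partial W$}\label{sec:dynamics}

An action on a compact space is a \emph{boundary action} if it is minimal and strongly proximal. An action on an infinite compact space is a \emph{strong boundary action} if, for all non-empty open sets $U$ and $V$, some group element maps the complement of $U$ into $V$. A strong boundary action is a boundary action.

\begin{thm}\label{thm:dynamics}
The action $W\curvearrowright\partial W$ is a boundary action if and only if $(W,S)$ is irreducible and not affine. In that case it is a topologically free strong boundary action, and $C(\partial W)\rtimes_rW$ is a unital UCT Kirchberg algebra.
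\end{thm}

We study half-spaces in Section~\ref{subsec:halfspaces} and deduce the theorem in Section~\ref{subsec:classification}.

\subsection{Half-spaces}\label{subsec:halfspaces}

In this subsection $(W,S)$ is irreducible and not affine, so $W$ is not amenable \cite[Section~17.2]{Davis}. A \emph{half-space} is a translate $h$ of some $h_s=\{w:\ell(sw)>\ell(w)\}$. Its \emph{wall} is $\{h,h^c\}$, and the reflection $r_h$ swaps the two sides. A wall \emph{cuts} a subset of $W$ if both sides meet it. Two walls \emph{cross} if all four intersections of their sides are non-empty.

\begin{prop}\label{prop:halfspace}
Every infinite intersection of finitely many half-spaces contains a half-space.
\end{prop}

Let $(\cdot,\cdot)$ be the Tits form on $V=\R^S$. Distinct walls with roots $\alpha,\beta$ cross if and only if $|(\alpha,\beta)|<1$, and if and only if their reflections generate a finite group. Only finitely many numbers in $[-1,1]$ occur as products of two roots; see \cite{BH}.

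We also use the following remark. Given some walls, let $H$ be the group generated by their reflections, and let $\HH$ be the set of their $H$-translates. The walls of $\HH$ partition $W$ into \emph{regions}. An element of an $H$-orbit closest to $w\in W$ is separated from $w$ by no wall of $\HH$. So every region meets every $H$-orbit, and $H$ permutes the regions transitively.

Proposition~\ref{prop:halfspace} requires two lemmas.

\begin{lemma}\label{lem:sector}
If the walls of $h$ and $k$ cross, then $h\cap k$ contains a half-space.
\end{lemma}

\begin{proof}
Form $H$ and $\HH$ from these two walls. Then $H$ is finite, so the walls of $\HH$ have a finite set $\Phi$ of roots. We first find a root $\gamma$ with $|(\gamma,\alpha)|>1$ for all $\alpha\in\Phi$.

Suppose there is none, and fix any root $\gamma$. Then a finite product of functions $g\mapsto(g\gamma,\alpha)-v$, with $\alpha\in\Phi$ and $v\in[-1,1]$, vanishes on $W$. One factor vanishes on the identity component of the Zariski closure of $W$. So there are $\alpha\in\Phi$ and a normal subgroup $W_0$ of finite index with $(g\gamma-\gamma,\alpha)=0$ for all $g\in W_0$.

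The $W$-module $V':=(V/\rad V)\otimes\C$ is irreducible. The kernel of this representation is abelian, because $W$ acts faithfully on $V$ and trivially on $\rad V$. Let $E\subseteq V'$ be an irreducible $W_0$-submodule. If $E$ were a line, then its translates would diagonalise $W_0$, and $W$ would be amenable. So $\dim E\geq2$. Then $E\cap rE\neq0$ for every reflection $r$, whence $rE=E$ and $E=V'$. It follows that the vectors $g\gamma-\gamma$, for $g\in W_0$, span $V'$. This forces $\alpha\in\rad V$, which is absurd.

So some wall $\{a,a^c\}$ outside $\HH$ crosses no wall of $\HH$. For each wall of $\HH$, one of $a$ and $a^c$ lies in one of its sides. Suppose that $a\subseteq k_1$ and $a^c\subseteq k_2$ for sides $k_1,k_2$ of walls in $\HH$. Then $k_1^c\cap k_2^c=\emptyset$. Distinct walls of $\HH$ cross, so $k_2=k_1^c$ and $a=k_1$, a contradiction. Hence $a$ or $a^c$ lies in a single region, and an $H$-translate of it lies in $h\cap k$.
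\end{proof}

Two disjoint half-spaces are \emph{strongly separated} if no wall cuts both. This property passes to smaller half-spaces. The construction of crossing walls in the next proof is that of Caprace and Sageev \cite{CS}.

\begin{lemma}\label{lem:separated}
Every half-space contains arbitrarily many pairwise strongly separated half-spaces. Only finitely many elements of $W$ preserve each of two strongly separated half-spaces.
\end{lemma}

\begin{proof}
We first show that $h_s$ contains two disjoint half-spaces. If its wall is crossed by another, this follows from Lemma~\ref{lem:sector}. Otherwise $m_{st}=\infty$, and so $h_t^c\subseteq h_s$, for all $t\neq s$. Since $|S|\geq3$ we can choose distinct $t,u\neq s$. Either $h_t^c$ and $h_u^c$ are disjoint, or their walls cross and Lemma~\ref{lem:sector} applies inside $h_t^c$.

Next, let $a_0$ and $b_0$ be disjoint half-spaces, and suppose that no half-spaces $a\subseteq a_0$ and $b\subseteq b_0$ are strongly separated. Inductively, choose a half-space $k_i$ whose wall cuts both $a_{i-1}$ and $b_{i-1}$. This wall crosses both of their walls, so Lemma~\ref{lem:sector} gives half-spaces $a_i\subseteq a_{i-1}\cap k_i$ and $b_i\subseteq b_{i-1}\cap k_i^c$. The walls of the $k_i$ cross pairwise. By Ramsey's theorem, infinitely many of their roots have the same mutual product $v\in(-1,1)$. The Gram matrix of $m$ such roots has rank at least $m-1$, which is impossible for large $m$. So every half-space contains a strongly separated pair, and iterating proves the first statement.

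Finally, let $g$ preserve strongly separated half-spaces $a\ni x$ and $b\ni y$. A wall separating $x$ from $gx$ cuts $a$, so it does not separate $y$ from $gy$. It therefore separates $x$ from $y$, or $gx$ from $gy$. Thus $d(x,gx)\leq2d(x,y)$ in the word metric, which leaves finitely many choices for $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:halfspace}]
Let $w_1,w_2,\dots$ be distinct elements of $P=k_1\cap\dots\cap k_m$. After passing to a subsequence and reordering, the half-space $w_j^{-1}k_i$ is independent of $j$ for $i\leq l$, and takes pairwise distinct values for $i>l$. All of these half-spaces contain $1$. Let $P'$ be the intersection of the $l$ constant ones, and form $H$ and $\HH$ from their walls. The infinitely many elements $w_j^{-1}w_1$ preserve each constant half-space. So they commute with $H$ and preserve both sides of every wall in $\HH$.

Take strongly separated half-spaces $a$ and $b$. Then $r_ab$ and $a^c$ are strongly separated, so a wall cutting $r_ab$ has a side contained in $a$. Likewise a wall cutting $r_ba$ has a side contained in $b$. If walls of $\HH$ cut both $r_ab$ and $r_ba$, then infinitely many elements would preserve two strongly separated half-spaces, contrary to Lemma~\ref{lem:separated}. So one of them lies in a single region, and an $H$-translate of it lies in $P'$.

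By Lemma~\ref{lem:separated}, the set $P'$ contains $m+1$ pairwise strongly separated half-spaces. Only finitely many walls separate $1$ from a given element. So for $i>l$ and large $j$, the half-space $w_j^{-1}k_i$ meets all $m+1$ of them, and its complement then meets at most one. Hence one of them lies in $w_j^{-1}P$.
\end{proof}

\subsection{Classification}\label{subsec:classification}

For $P\subseteq W$ we write $\partial P:=\overline P\cap\partial W$, which is non-empty exactly when $P$ is infinite. The projection of $w$ to a spherical residue records the sides on which $w$ lies of the finitely many walls cutting that residue. So the sets $\partial P$, for $P$ a finite intersection of half-spaces, form a base for $\partial W$.

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
Suppose first that $(W,S)$ is a non-trivial product $W_1\times W_2$, so that $\overline W=\overline{W_1}\times\overline{W_2}$. If both factors are infinite, then $\partial W_1\times\partial W_2$ is a proper closed invariant subset of $\partial W$. If $W_1$ is finite, then $\partial W$ maps equivariantly onto $W_1$, so the action is not proximal. If $W$ is affine, then it is amenable and its only boundary is a point, while reflections act freely on $\partial W$. So in none of these cases do we have a boundary action.

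Now let $(W,S)$ be irreducible and not affine. By Proposition~\ref{prop:halfspace} and Lemma~\ref{lem:separated}, the space $\partial W$ has no isolated points. Given non-empty open sets $U$ and $U'$, choose distinct points in them and a wall separating these points. Proposition~\ref{prop:halfspace} then gives disjoint half-spaces $h$ and $k$ with $\partial h\subseteq U$ and $\partial k\subseteq U'$. We have $r_kr_h(h^c)=r_k(h)\subseteq k$, so $r_kr_h$ maps the complement of $U$ into $U'$. Thus the action is a strong boundary action.

Suppose that $g$ fixes a non-empty open set pointwise, and hence fixes some $\partial h$ pointwise. For a half-space $k\subseteq h$, the sets $k\setminus gk$ and $gk\setminus k$ are then finite. If one of them were non-empty, it would contain a region for the group $\langle r_k,r_{gk}\rangle$. This group is amenable, so it has infinite index and its regions are infinite. So $gk=k$ for all such $k$, and $g$ has finite order by Lemma~\ref{lem:separated}. Lemma~\ref{lem:finite} now gives $g=1$. Thus the action is topologically free.

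The reduced crossed product of a topologically free strong boundary action is simple and purely infinite \cite{LS}. Since the action is amenable, the crossed product is nuclear and satisfies the UCT \cite{Tu}.
\end{proof}

Unital UCT Kirchberg algebras are classified by $(K_0,[1],K_1)$ \cite{Phillips}. So Theorem~\ref{thm:coxeter}(2) identifies $C(\partial W)\rtimes_rW$ for every irreducible non-affine system of dimension at most two. Example~\ref{eg:connected} gives the following consequence.

\begin{coro}
Let $(W,S)$ be irreducible, not affine and of dimension two, and suppose that $L$ is connected. Then $C(\partial W)\rtimes_rW$ depends, up to isomorphism, only on $|S|$ and the multiset of edge labels of $L$. For the $(2,3,7)$ triangle group it is the unital UCT Kirchberg algebra with $K_0=0$ and $K_1\cong\Z/2$.
\end{coro}

\end{document}
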